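\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vecone}{\vec{\mathbf{1}}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\domain}{\mathcal{F}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\test}{\mathfrak{D}}
\newcommand{\riesz}{\mathcal{R}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
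\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\RR}{\mathsf{RR}}
\newcommand{\Ri}{\mathsf{R}}
\newcommand{\dimf}{d_{\mathrm f}}
\newcommand{\dimw}{d_{\mathrm w}}
\DeclareMathOperator{\lev}{lev}

\title{Optimal Lorentz space bounds for\\ Riesz transforms on metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Lorentz spaces between which the critical Riesz and reverse Riesz inequalities hold on unbounded real trees with uniform doubling volume growth. Unless the growth is linear, each of them holds from $L^{p,r}$ to $L^{p,s}$, $1<p<\infty$, exactly when $r\le\min(p,2)$ and $s\ge\max(p,2)$. On Ahlfors regular trees this replaces the spaces $L^{p,\infty}$ and $L^{p,1}$ in the theorems of Baudoin, Chen and Chen by $L^{p,2}$, and shows that the transform is not of weak type $(p,p)$ for $p>2$. We also compute, up to constants, the norms in both inequalities for a general class of functions of the Laplacian. This gives the exact logarithmic correction at the critical exponent, and a necessary and sufficient condition for the boundedness of the classical Riesz transform. The proofs use a martingale on the skeleton, a rearrangement inequality, and random sums of tent functions.
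\end{abstract}

\tableofcontents

\section{Introduction and main results}

On $\mathbb R^n$, the norms $\|\nabla f\|_{L^p}$ and $\|(-\Delta)^{1/2}f\|_{L^p}$ are equivalent for every $p\in(1,\infty)$. The bound of the first by the second is the \emph{Riesz inequality}, and the opposite bound is the \emph{reverse Riesz inequality}.

The equivalence breaks down when diffusion is slow. On Vicsek graphs the Riesz inequality holds only for $p\le2$, and its reverse only for $p\ge2$ \cite{CCFR17}. Devyver and Russ \cite{DR24} found that on the Vicsek cable system, whose volume grows like $\rho^{\dimf}$ at large scales, the exponent $1/2$ should be replaced by
\[
 \gamma_p:=\frac1p+\Bigl(1-\frac2p\Bigr)\frac1{\dimw},\qquad \dimw:=\dimf+1 .
\]
Feneuil \cite{Fen26} decided both inequalities on Vicsek graphs for all exponents $\gamma\ne\gamma_p$ in $(0,1)$.

The critical exponent itself was treated by Baudoin, A.~Chen and L.~Chen \cite[Theorems~1.1--1.4]{BCC26a}. They work on Ahlfors regular real trees, where a weak gradient $\partial$ replaces $\nabla$. With $\gen:=-\Delta$ and $P_t:=\eu^{-t\gen}$, their results for $\dimf>1$ include the following.
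\begin{enumerate}[(a)]
\item The inequality $\|\gen^{\gamma}P_1f\|_{L^p}\le C\|\partial f\|_{L^p}$ is true for $\gamma_p<\gamma<1$ and false for $0<\gamma<\gamma_p$.
\item For $1\le p<2$ one has $\|\gen^{\gamma_p}P_tf\|_{L^{p,\infty}}\le C\|\partial f\|_{L^p}$ uniformly in $t$, but not the strong estimate. For $p>2$ the weak estimate is false too.
\item The transform $\partial\gen^{-\gamma_p}$ maps $L^p$ to $L^{p,\infty}$ for $1<p<2$, but not $L^{p,1}$ to $L^p$. For $p>2$ it maps $L^{p,1}$ to $L^p$, but not $L^p$ to $L^p$.
\end{enumerate}
We show that for $p\in(1,\infty)\setminus\{2\}$ the positive statements in (b) and (c) can be improved, and we find their optimal form. We also locate the transition in (a) exactly. Ahlfors regularity turns out to be unnecessary.

\paragraph{Setting.}
A \emph{uniform tree} is a proper unbounded real tree $(X,d)$ with a Radon measure $m$ such that, for some nondecreasing $V:(0,\infty)\to(0,\infty)$,
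\begin{equation}\label{e.vol}
 C_0^{-1}V(\rho)\le m(B(x,\rho))\le C_0V(\rho),\qquad V(2\rho)\le C_0V(\rho),\qquad x\in X,\ \rho>0 .
\end{equation}
Ahlfors regular trees and the Vicsek cable system are examples. Put
\[
 \sigma(\rho):=V(\rho)/\rho,\qquad \Psi(\rho):=\rho V(\rho).
\]
After replacing $V$ by a comparable function, we assume that $\sigma$ is smooth and nondecreasing, as in Lemma~\ref{l.smooth}. The \emph{critical symbol} $\phi_p$ is defined by
\begin{equation}\label{e.phi}
 \phi_p\bigl(1/\Psi(\rho)\bigr):=\rho^{-1}\sigma(\rho)^{-1/p},\qquad\rho>0 .
\end{equation}
It is increasing, and $\phi_p(\lambda)\phi_{p'}(\lambda)=\lambda$. If $V(\rho)=\rho^{\dimf}$, then $\phi_p(\lambda)=\lambda^{\gamma_p}$.

Let $\nu$ be the length measure on the skeleton of $X$, and let $\partial f$ be the derivative of $f$ along arcs. The operator $\gen\ge0$ is associated with the regular Dirichlet form $\form(f,g)=\int\partial f\,\partial g\dif\nu$ on $L^2(m)$, whose domain is $\domain=W^{1,2}(X)$; see \cite{BCY25,BCC26b}. The \emph{critical Riesz transform} is $\riesz_p:=\partial\,\phi_p(\gen)^{-1}$.

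We use two classes of test functions. The core $\core\subset\domain$ consists of the compactly supported functions whose gradient is a step function on finitely many arcs. The class $\test$ is the span of the functions $(I-P_R)^2P_\varepsilon h$ with $R,\varepsilon>0$ and $h\in L^1(m)\cap L^\infty(m)$.

\paragraph{Main results.}
Our first theorem is the classification at the critical symbol.

\begin{theorem}\label{t.lorentz}
Let $X$ be a uniform tree, $p\in(1,\infty)$ and $r,s\in[1,\infty]$. Consider the inequalities
\begin{align}
 \sup_{t>0}\|\phi_p(\gen)P_tf\|_{L^{p,s}(m)}&\le C\|\partial f\|_{L^{p,r}(\nu)},\qquad f\in\core,\label{e.RR}\\
 \|\riesz_ph\|_{L^{p,s}(\nu)}&\le C\|h\|_{L^{p,r}(m)},\qquad h\in\test.\label{e.R}
\end{align}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Both hold if $r\le\min(p,2)$ and $s\ge\max(p,2)$.
\item If $V(\rho)$ is not comparable to $\rho$ on $(0,\infty)$, then both fail for every other pair $(r,s)$. If $\sigma$ is unbounded, then for these pairs \eqref{e.RR} fails even with $t=1$ fixed.
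\end{enumerate}
\end{theorem}

Thus on an Ahlfors regular tree with $\dimf>1$, both inequalities hold
\[
 \text{from $L^p$ to $L^{p,2}$ if $1<p\le2$},\qquad\text{from $L^{p,2}$ to $L^p$ if $2\le p<\infty$},
\]
and none of the second indices can be improved. In particular, $\partial\gen^{-\gamma_p}$ is not of weak type $(p,p)$ for $p>2$.

We next allow other functions of $\gen$. A smooth function $\varphi:(0,\infty)\to(0,\infty)$ is \emph{admissible} if it is bounded on $(0,1]$ and there are constants $C_k(\varphi)$ with
\begin{equation}\label{e.adm}
 \lambda^k|\varphi^{(k)}(\lambda)|\le C_k(\varphi)\,\varphi(\mu)\qquad\text{for }k\ge0\text{ and }\lambda/4\le\mu\le\lambda/2 .
\end{equation}
The functions $\phi_p$, $\eu^{-\lambda}$, $\lambda^\gamma$ and $\log^{-\beta}(\eu+1/\lambda)$ with $\gamma,\beta\ge0$ are admissible, and so are their products. Let $\RR_{p,r,s}(\varphi)$ and $\Ri_{p,r,s}(\varphi)$ be the least constants $C\in[0,\infty]$ in
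\[
 \sup_{t>0}\|\varphi(\gen)P_tf\|_{L^{p,s}(m)}\le C\|\partial f\|_{L^{p,r}(\nu)}
 \quad\text{and}\quad
 \|\partial\gen^{-1}\varphi(\gen)h\|_{L^{p,s}(\nu)}\le C\|h\|_{L^{p,r}(m)},
\]
respectively, where $f\in\core$ and $h\in\test$. The expressions make sense because $\varphi$ grows at most polynomially. We divide the frequencies according to the size of $\sigma$. For $b:(0,\infty)\to[0,\infty)$, put
\[
 \Lambda_n:=\bigl\{1/\Psi(\rho):2^n\le\sigma(\rho)<2^{n+1}\bigr\},\qquad
 [b]_u:=\Bigl\|\bigl(\sup\nolimits_{\Lambda_n}b\bigr)_{n\in\bZ}\Bigr\|_{\ell^u},
\]
where the supremum over the empty set is $0$.

\begin{theorem}\label{t.symbol}
Let $X$ be a uniform tree, $p\in(1,\infty)$ and $1\le r\le p\le s\le\infty$. Define $u\in(2,\infty]$ by
\begin{equation}\label{e.u}
 \frac1u=\Bigl(\frac1s-\frac12\Bigr)_++\Bigl(\frac12-\frac1r\Bigr)_+ .
\end{equation}
Then, for every admissible $\varphi$,
\[
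 \RR_{p,r,s}(\varphi)\asymp[\varphi/\phi_p]_u,\qquad \Ri_{p,r,s}(\varphi)\asymp[\varphi/\phi_{p'}]_u .
\]
The implicit constants depend on $\varphi$ only through finitely many of the $C_k(\varphi)$.
\end{theorem}

For the strong type $r=s=p$ we have $1/u=|1/p-1/2|$. This sharpens (a) as follows.

\begin{corollary}\label{c.power}
Let $X$ be a uniform tree with $V(\rho)\asymp\rho^{\dimf}$ for $\rho\ge1$, where $\dimf>1$. Let $p\in(1,\infty)\setminus\{2\}$ and $\delta:=|1/p-1/2|$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The least constant in $\|\gen^\gamma P_1f\|_{L^p(m)}\le C\|\partial f\|_{L^p(\nu)}$, $f\in\core$, is infinite for $0<\gamma\le\gamma_p$. It is comparable to $(\gamma-\gamma_p)^{-\delta}$, uniformly for $\gamma_p<\gamma<1$.
\item For $\beta\ge0$, the inequality
\[
 \bigl\|\gen^{\gamma_p}\log^{-\beta}(\eu+\gen^{-1})P_1f\bigr\|_{L^p(m)}\le C\|\partial f\|_{L^p(\nu)},\qquad f\in\core,
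\]
holds if and only if $\beta>\delta$.
\item If $X$ is Ahlfors regular and $p<2$, then for every $f\in W^{1,p}(X)$ the functions $\gen^{\gamma_p}P_tf$ converge in $L^{p,2}(m)$ as $t\downarrow0$. The limit has norm at most $C\|\partial f\|_{L^p(\nu)}$.
\end{enumerate}
\end{corollary}

The proof in \cite{BCC26a} gives the bound $C(\gamma-\gamma_p)^{-1}$ in (1), and convergence in $L^{p,\infty}$ in (3). Parts (1) and (2) apply to the Vicsek cable system, which is not Ahlfors regular.

The symbol $\lambda^{1/2}$ corresponds to the classical transform $\partial\gen^{-1/2}$, an isometry from $L^2(m)$ to $L^2(\nu)$.

\begin{corollary}\label{c.classical}
Let $X$ be a uniform tree and $p\in(1,\infty)$. Then $\partial\gen^{-1/2}$ is bounded from $L^p(m)$ to $L^p(\nu)$ if and only if
\[
 \sup_{\rho>0}\,\bigl(V(\rho)/\rho\bigr)^{\frac12-\frac1p}<\infty .
\]
\end{corollary}

The main point here is sufficiency for $p>2$. In \cite[Theorem~1.3]{BCC26b} it is proved on the wider class of local trees, assuming at small scales either a Dini condition or $\Psi(\rho)\asymp\rho^2$. Scales such as $\Psi(\rho)\asymp\rho^2/\log(\eu/\rho)$ are left open in \cite[Remark~1.4]{BCC26b}, and Corollary~\ref{c.classical} settles them on trees. Necessity for $p<2$ is contained in \cite[Theorem~1.5]{BCC26b}, and linear growth is covered by \cite[Theorem~1.5]{BCC26a}.

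Finally, at $p=1$ the weak estimate in (b) is already optimal.

\begin{proposition}\label{p.one}
Let $X$ be Ahlfors regular of dimension $\dimf>1$, and let $s\in[1,\infty)$. There is no constant $C$ such that $\|\gen^{\gamma_1}P_1f\|_{L^{1,s}(m)}\le C\|\partial f\|_{L^1(\nu)}$ for all $f\in\core$.
\end{proposition}

\paragraph{Outline of the proofs.}
\begin{enumerate}[(i)]
\item Averaging $\partial f$ over the edges of the subtrees spanned by finer and finer nets produces a martingale. This corresponds to the piecewise affine approximation of $f$, used on the Vicsek set in \cite{BC23}. Edges can be much shorter than the mesh of the net, so we regroup the martingale differences by edge length. Burkholder's inequality then yields a square function estimate for the heat semigroup (Proposition~\ref{p.square}). Its single-scale step resembles part of the proof of \cite[Lemma~4.3]{BCC26a}.
\item In that estimate, frequencies in $\Lambda_n$ are measured with $2^{-n}m$. Lemma~\ref{l.rearr} converts the geometric variation of these measures into a gain in the Lorentz index. It is modelled on the Jawerth--Franke embeddings, in particular on Vyb\'\i ral's proof by rearrangements \cite{Vyb08}; see also \cite{ST19}. A change of measure between scales also underlies the weak type estimates in \cite{CDDD03}.
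\item For the lower bounds we use random sums of tent functions, placed along an arc or throughout a ball. Both arrangements come from \cite[Section~5]{BCC26a}. We pair two sums with the same signs, so that only diagonal terms survive in expectation. The spectral theorem then replaces pointwise lower bounds for kernels, which lets us treat general $\varphi$.
\end{enumerate}

Section~\ref{s.geom} contains the geometric constructions, and Section~\ref{s.lap} the square function estimate. The upper bounds are proved in Section~\ref{s.upper}. Section~\ref{s.lower} gives the lower bounds and completes the proofs of both theorems. Section~\ref{s.cases} treats the corollaries and the case $p=1$. Appendix~\ref{s.facts} lists what we need about Lorentz spaces.

\begin{notation}
We write $p'=p/(p-1)$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. The relation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $X$, on the exponents and on the constants in \eqref{e.adm}. We write $A\asymp B$ if also $B\lesssim A$. Balls are open, and $\sM$ is the Hardy--Littlewood maximal operator of $(X,d,m)$. When the measure is clear, $\|\cdot\|_q$ and $\|\cdot\|_{q,v}$ are the norms of $L^q$ and $L^{q,v}$.
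\end{notation}

\section{Geometry and martingales on trees}\label{s.geom}

This section normalizes $V$ and builds the martingale and the tent functions. From now on, $X$ is a uniform tree.

\subsection{Arcs and the volume function}

We recall some facts from \cite[Section~2 and Lemma~A.4]{BCC26a} that do not involve $m$. The nearest point projection $\pi_A$ onto a nonempty closed connected set $A$ is $1$-Lipschitz, and is constant on each component of $X\setminus A$. The \emph{median} of $a,b,c$ is the unique point of $[a,b]\cap[b,c]\cap[c,a]$; it equals $\pi_{[a,b]}(c)$. The oriented indicator $\vecone_{(a,b)}:=\one_{(a,b)}\,\partial d(a,\cdot)$ satisfies
\begin{equation}\label{e.ftc}
 \int\vecone_{(a,b)}\,\partial f\dif\nu=f(b)-f(a),\qquad \vecone_{(a,c)}=\vecone_{(a,b)}+\vecone_{(b,c)} .
\end{equation}
The step functions in the definition of $\core$ are the finite linear combinations of these indicators. They are dense in $L^q(\nu)\cap L^2(\nu)$ for $1\le q<\infty$.

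\begin{lemma}\label{l.smooth}
One can choose $V$ in \eqref{e.vol} so that $\xi\mapsto\log\sigma(\eu^\xi)$ is smooth and nondecreasing, with bounded derivatives of every positive order.
\end{lemma}
\begin{proof}
Let $\rho\le R$. An arc of length $R$ contains the centres of at least $R/(2\rho)$ disjoint balls of radius $\rho$. Hence $V(\rho)/\rho\lesssim V(R)/R$, and $\sigma_0(R):=\sup_{\rho\le R}V(\rho)/\rho$ is comparable to $V(R)/R$. The function $\log\sigma_0(\eu^\xi)$ is nondecreasing and has bounded increments on unit intervals. Convolve it with a smooth compactly supported probability density.
\end{proof}

We fix such a $V$. There is then $\alpha\ge0$ such that, for $\rho\le R$,
\begin{equation}\label{e.growth}
 1\le\frac{\sigma(R)}{\sigma(\rho)}\le\Bigl(\frac R\rho\Bigr)^{\alpha},\qquad
 \Bigl(\frac R\rho\Bigr)^2\le\frac{\Psi(R)}{\Psi(\rho)}\le\Bigl(\frac R\rho\Bigr)^{\alpha+2}.
\end{equation}
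By the inverse function theorem, $\log\phi_p(\eu^\xi)$ also has bounded derivatives of every positive order, so $\phi_p$ is admissible. Moreover,
\begin{equation}\label{e.shift}
 |n-n'|\le1+\tfrac\alpha2\,|\log_2(\lambda/\lambda')|\qquad\text{for }\lambda\in\Lambda_n,\ \lambda'\in\Lambda_{n'} .
\end{equation}
In particular, $[b(a\,\cdot)]_u\asymp[b]_u$ for each fixed $a>0$. For $j,n\in\bZ$ we put
\[
 \rho_j:=2^j,\qquad t_j:=\Psi(\rho_j),\qquad J_n:=\{j\in\bZ:2^n\le\sigma(\rho_j)<2^{n+1}\}.
\]
The sets $J_n$ partition $\bZ$ into intervals, which may be empty or infinite.

\subsection{Nets, edges and a martingale}\label{ss.mart}

Fix $j^*\in\bZ$; no constant will depend on it. Choose maximal $\rho_j$-separated sets $N_j\subset X$, for $j\le j^*$, such that $N_j\subset N_{j-1}$. Let $W_j\supset N_j$ be the set of medians of triples of points of $N_j$. An \emph{edge of level $j$} is an open arc $(a,b)$ with distinct endpoints in $W_j$ that contains no point of $W_j$. Let $T_j$ be the union of these edges.

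\begin{lemma}\label{l.edges}
Let $j\le j^*$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each ball of radius $3\rho_j$ contains at most $C$ points of $W_j$.
\item The median of three points of $W_j$ belongs to $W_j$.
\item The edges of level $j$ are pairwise disjoint and have length at most $2\rho_j$. Every arc with endpoints in $W_j$ is a finite union of such edges and points of $W_j$.
\item $\nu(T_j\cap B(x,\rho_j))\lesssim\rho_j$ for all $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point $w\notin N_j$ belongs to $W_j$ exactly when at least three components of $X\setminus\{w\}$ meet $N_j$.

(1) Suppose a component of $X\setminus\{w\}$ contains $v\in N_j$. We claim that it meets $N_j\cap B(w,2\rho_j)$. This is clear if $d(w,v)<\rho_j$. Otherwise take $y\in[w,v]$ with $d(w,y)=\rho_j$. The ball $B(y,\rho_j)$ is connected, avoids $w$ and meets $N_j$, which proves the claim. Thus every $w\in W_j\cap B(x,3\rho_j)$ is a median of points of $N_j\cap B(x,5\rho_j)$. The latter set has bounded cardinality by \eqref{e.vol}.

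(2) Let $w$ be the median of $w_1,w_2,w_3\in W_j$. We may assume that it differs from all three, so they lie in distinct components of $X\setminus\{w\}$. The complement of such a component is convex, and each $w_i$ lies on an arc with endpoints in $N_j$. Hence all three components meet $N_j$.

(3) Suppose the edges $(a,b)$ and $(a',b')$ intersect. By (2), the projections of $a'$ and $b'$ onto $[a,b]$ belong to $\{a,b\}$. They are distinct, since otherwise $[a',b']$ would avoid $(a,b)$. So $[a,b]\subset[a',b']$, and the two edges coincide.

If an edge $(a,b)$ were longer than $2\rho_j$, a point of $N_j$ at distance less than $\rho_j$ from its midpoint would project to a point of $W_j\cap(a,b)$. This is impossible. The last assertion holds because $W_j$ is locally finite.

(4) An edge of level $j$ that meets $B(x,\rho_j)$ has both endpoints in $B(x,3\rho_j)$. Apply (1) and (3).
\end{proof}

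Fix $o\in N_{j^*}$. Multiplying $\partial$ by the sign $\partial d(o,\cdot)$ changes none of our norms, so we assume that $\partial d(o,\cdot)=1$. By Lemma~\ref{l.edges}(2), every edge can be written as $(a,b)$ with $a\in[o,b]$, and then $\vecone_{(a,b)}=\one_{(a,b)}$.

For $g\in L^2(\nu)$, let $E_jg$ equal the mean of $g$ on each edge of level $j$, and $0$ outside $T_j$. Put
\[
 D_{j^*}:=E_{j^*},\qquad D_j:=E_j-E_{j+1}\quad(j<j^*),\qquad Sg:=\Bigl(\sum_{j\le j^*}|D_jg|^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{l.mart}
Let $g$ be a step function. Then $E_jg\to g$ in $L^2(\nu)$ as $j\to-\infty$, and $\|Sg\|_q\lesssim\|g\|_q$ for $1<q<\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l.edges}(3), the $E_j$ are orthogonal projections whose ranges increase as $j$ decreases. The range of $E_j$ contains $\vecone_{(v,v')}$ for $v,v'\in N_j$. By \eqref{e.ftc}, $\|\vecone_{(a,b)}-\vecone_{(v,v')}\|_2\le d(a,v)^{1/2}+d(b,v')^{1/2}$. So the union of the ranges is dense, which proves the convergence.

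Fix $i\le j^*$. Let $Y$ be the union of the finitely many edges of levels $i,\dots,j^*$ that meet the support of $g$. Give $Y\times\{-1,1\}$ the product of $\nu$ and the uniform measure. For $i\le j\le j^*$, let $\mathcal G_j$ be the $\sigma$-field generated by the sets $e\times\{1\}$ and $e\times\{-1\}$, where $e\subset Y$ is an edge of level $j$. Up to null sets, $\mathcal G_{j^*}\subset\dots\subset\mathcal G_i$. The function $(z,\epsilon)\mapsto\epsilon g(z)$ has mean zero on the remaining atom of $\mathcal G_j$, so its conditional expectation is $\epsilon E_jg(z)$. Burkholder's square function inequality \cite{Bur66} gives $\|(\sum_{j=i}^{j^*}|D_jg|^2)^{1/2}\|_q\le C_q\|g\|_q$. Let $i\to-\infty$.
\end{proof}

The next lemma passes from $\nu$ to $m$ within one interval $J_n$. For a fixed $c>0$, define
\[
 \sK_jg(x):=\frac1{\rho_j}\int\exp\Bigl(-\frac{c\,d(x,z)}{\rho_j}\Bigr)|g(z)|\dif\nu(z).
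\]

\begin{lemma}\label{l.transfer}
Let $1<q<\infty$, and let $J\subset J_n$ be a finite set of indices not exceeding $j^*$. If $g_j$ vanishes outside $T_j$ for each $j\in J$, then
\[
 \Bigl\|\Bigl(\sum_{j\in J}(\sK_jg_j)^2\Bigr)^{1/2}\Bigr\|_{L^q(2^{-n}m)}\lesssim\Bigl\|\Bigl(\sum_{j\in J}|g_j|^2\Bigr)^{1/2}\Bigr\|_{L^q(\nu)} .
\]
\end{lemma}
\begin{proof}
Let $i=\min J$ and $\Pi g(x):=\rho_i^{-1}\int_{T_i\cap B(x,\rho_i)}g\dif\nu$. By Lemma~\ref{l.edges}(4), $\Pi$ is bounded from $L^\infty(\nu)$ to $L^\infty(m)$. Since $V(\rho_i)/\rho_i\asymp2^n$, Fubini's theorem shows that it is bounded from $L^1(\nu)$ to $L^1(2^{-n}m)$. Hence it is bounded from $L^q(\nu)$ to $L^q(2^{-n}m)$. Being positive, it satisfies the same bound on $\ell^2$-valued functions.

Each $g_j$ vanishes a.e.\ outside $T_i$. For $R\ge\rho_i$, Fubini's theorem therefore gives
\[
 \int_{B(x,R)}|g_j|\dif\nu\lesssim2^{-n}\int_{B(x,2R)}\Pi|g_j|\dif m\lesssim2^{-n}V(R)\,\sM(\Pi|g_j|)(x).
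\]
Use this with $R=2^k\rho_j$, $k\ge0$, and note that $2^{-n}V(2^k\rho_j)\lesssim2^{k(\alpha+1)}\rho_j$. We obtain $\sK_jg_j\lesssim\sM(\Pi|g_j|)$. The lemma follows from the Fefferman--Stein inequality, that is, the boundedness of $\sM$ on $L^q(m;\ell^2)$ for a doubling measure \cite{GLY09}.
\end{proof}

\subsection{Tent functions}

For a closed arc $I$ with length $\ell$ and midpoint $z_I$, let $\psi_I(x):=1-2\ell^{-1}d(z_I,\pi_I(x))$. Then
\begin{equation}\label{e.tent}
 0\le\psi_I\le1,\qquad\psi_I\ge\tfrac12\ \text{ on }B(z_I,\ell/4),\qquad|\partial\psi_I|=2\ell^{-1}\one_I .
\end{equation}
Given an integer $\kappa$, we call $I$ \emph{good} if $\psi_I$ vanishes outside $B(z_I,\kappa\ell)$. In that case $\psi_I\in\core$.

\begin{lemma}\label{l.good}
One can choose $\kappa$ so that, whenever an arc $\Gamma$ is cut into $N\ge\kappa$ pieces of equal length, at least half of the pieces are good.
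\end{lemma}
\begin{proof}
Let $\ell$ be the common length, and let $I$ be a piece that is not good. There is $x$ with $d(x,z_I)\ge\kappa\ell$ such that $\pi_I(x)$ is not an endpoint of $I$. Then $\pi_\Gamma(x)=\pi_I(x)$ and $d(x,\Gamma)\ge\kappa\ell/2$. Take $y_I\in[\pi_\Gamma(x),x]$ at distance $\kappa\ell/2$ from $\Gamma$. The ball $B(y_I,\kappa\ell/2)$ is connected and avoids $\Gamma$, so $\pi_\Gamma$ maps it to the single point $\pi_I(x)$. Hence these balls are pairwise disjoint.

They all lie within distance $\kappa\ell$ of $\Gamma$, so they are covered by at most $2N/\kappa$ balls of radius $2\kappa\ell$. By \eqref{e.vol}, their number is at most $2C_0^4N/\kappa$. Take $\kappa\ge4C_0^4$.
\end{proof}

We fix this value of $\kappa$.

\section{The Laplacian and its square functions}\label{s.lap}

Here we collect the analytic estimates and combine them with the martingale of Section~\ref{ss.mart}.

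\subsection{Heat semigroup estimates}

A uniform tree has a continuous heat kernel $p_t$ with sub-Gaussian bounds for the scale function $\Psi$; see \cite{Kum04} and \cite[Theorem~5.1]{BCY25}. The upper bound passes to the time derivative; see \cite{Dav97} and \cite[Lemma~3.7]{BCC26b}. We need the following weak form of these results: for $t=\Psi(\rho)$,
\begin{equation}\label{e.hk}
 p_t(x,y)+t\Bigl|\frac{\mathrm d}{\mathrm dt}p_t(x,y)\Bigr|\le\frac{C}{V(\rho)}\exp\Bigl(-\frac{c\,d(x,y)}\rho\Bigr).
\end{equation}
It follows that $P_t\to0$ strongly on $L^2(m)$ as $t\to\infty$, so $\ker\gen=\{0\}$. We take this $c$ in the definition of $\sK_j$. The first part of the next lemma is also known \cite[Theorem~5.2]{BCY25}; we include the short argument.

\begin{lemma}\label{l.heat}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $t=\Psi(\rho)$, $h\in L^2(m)$ and $\nu$-a.e.\ $z$,
\[
 |\partial P_th(z)|\lesssim\frac1t\int\exp\Bigl(-\frac{c\,d(z,y)}\rho\Bigr)|h(y)|\dif m(y).
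\]
\item There is an integer $k_0$ such that, for $1<q<\infty$ and $M\in C^\infty(0,\infty)$,
\[
 \|M(\gen)\|_{L^q(m)\to L^q(m)}\lesssim\max_{0\le k\le k_0}\sup_{\lambda>0}\lambda^k|M^{(k)}(\lambda)| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite[Lemma~2.9]{BCC26a}, whose proof uses only doubling, there is $\chi\in\core$ with $\one_{B(z,\rho)}\le\chi\le\one_{B(z,3\rho)}$ and $\partial\chi=-\rho^{-1}\sum_i\vecone_{(a_i,b_i)}$. The sum has boundedly many terms, and its arcs lie in $\overline B(z,2\rho)\setminus B(z,\rho)$. For $0<d(z,z')<\rho$, the function $\eta:=d(z,\pi_{[z,z']}(\cdot))/d(z,z')$ takes values in $[0,1]$ and is constant on each of these arcs. For $w=P_th$, the identity $\form(w,\chi\eta)=\langle\gen w,\chi\eta\rangle$ and \eqref{e.ftc} give
\[
 \frac{|w(z')-w(z)|}{d(z,z')}\le\frac C\rho\sup_{B(z,3\rho)}|w|+\int_{B(z,3\rho)}|\gen w|\dif m .
\]
Insert \eqref{e.hk} and let $z'\to z$.

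(2) Duong, Ouhabaz and Sikora \cite[Theorem~3.1]{DOS02} prove this bound for every nonnegative self-adjoint operator on a doubling metric measure space $(X,\tilde d,m)$ whose heat kernel satisfies, for some $\beta\ge2$,
\[
 |p_t(x,y)|\le\frac{C}{m(B_{\tilde d}(y,t^{1/\beta}))}\exp\Bigl(-c\bigl(\tilde d(x,y)^\beta/t\bigr)^{1/(\beta-1)}\Bigr).
\]
Take $\beta=\alpha+3$ and $\tilde d=\Psi(d)^{1/\beta}$. By \eqref{e.growth}, $\Psi(\rho)^{1/\beta}/\rho$ is nonincreasing. So $\tilde d$ is a metric, and $m$ is doubling for it. If $t=\Psi(\rho)$, then $B_{\tilde d}(y,t^{1/\beta})=B(y,\rho)$ and $(\tilde d^\beta/t)^{1/(\beta-1)}\le1+d/\rho$. The hypothesis thus follows from \eqref{e.hk}.
\end{proof}

\subsection{A square function estimate}

Let $U_j:L^2(\nu)\to L^2(m)$ be the adjoint of $V(\rho_j)\,\partial P_{t_j}$. By Lemma~\ref{l.heat}(1), \eqref{e.ftc} and \eqref{e.hk}, respectively,
\begin{align}
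 |U_jg|&\lesssim\sK_jg,\label{e.U1}\\
 U_j\vecone_{(a,b)}&=V(\rho_j)\bigl(p_{t_j}(b,\cdot)-p_{t_j}(a,\cdot)\bigr),\label{e.U2}\\
 |U_j\partial w|&=\rho_j^{-1}|t_j\gen P_{t_j}w|\lesssim\rho_j^{-1}\sM w,\qquad w\in\domain.\label{e.U3}
\end{align}

\begin{proposition}\label{p.square}
Let $F_ng:=(\sum_{j\in J_n}|U_jg|^2)^{1/2}$. For $1<q<\infty$ and $g\in L^2(\nu)$,
\[
 \Bigl(\sum_{n\in\bZ}\|F_ng\|_{L^q(2^{-n}m)}^{q\vee2}\Bigr)^{1/(q\vee2)}\lesssim\|g\|_{L^q(\nu)} .
\]
\end{proposition}
\begin{proof}
By density and Fatou's lemma we may assume that $g$ is a step function. We may also restrict $j$ to a finite interval with largest element $j^*$, provided the constants do not depend on that interval. For functions $w_j$ indexed by the interval, write
\[
 \|(w_j)\|_{Z_q}:=\Bigl(\sum_n\Bigl\|\Bigl(\sum_{j\in J_n}|w_j|^2\Bigr)^{1/2}\Bigr\|_{L^q(2^{-n}m)}^{q\vee2}\Bigr)^{1/(q\vee2)} .
\]

\emph{Step 1. Regrouping by edge length.}
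Let $\lev(e)$ be the largest level at which $e$ is an edge. If $e$ is also an edge of a level $i<\lev(e)$, then it is one of level $i+1$, and $D_ig=0$ on $e$. Hence there are numbers $c_e$, depending linearly on $g$, such that
\[
 D_ig=\sum_{\lev(e)=i}c_e\one_e,\qquad(Sg)^2=\sum_ec_e^2\one_e .
\]
Let $\sH_i$ be the set of edges, of any level, with $\rho_{i-1}<\nu(e)\le\rho_i$. By Lemma~\ref{l.edges}(3), such an edge has $\lev(e)\ge i-1$, so its endpoints lie in $W_{i-1}$. By Lemma~\ref{l.edges}(1), the edges in $\sH_i$ have bounded overlap. For $l\in\bZ$, put
\[
 S_i:=\Bigl(\sum_{e\in\sH_i}c_e^2\one_e\Bigr)^{1/2},\qquad g_{j,l}:=\sum_{e\in\sH_{j+l},\ \lev(e)\ge j}c_e\one_e .
\]
Then $\sum_iS_i^2=(Sg)^2$ and $|g_{j,l}|\lesssim S_{j+l}\one_{T_j}$ a.e. By Lemma~\ref{l.mart},
\begin{equation}\label{e.split}
 g=\sum_{l\in\bZ}g_{j,l}+\sum_{l\ge1}D_{j-l}\,g\qquad\text{in }L^2(\nu).
\end{equation}
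The first sum equals $E_jg$ and has finitely many nonzero terms.

\emph{Step 2. The first sum.}
By \eqref{e.U1}, Lemma~\ref{l.transfer}, \eqref{e.mink} and Lemma~\ref{l.mart}, for every $q\in(1,\infty)$,
\begin{equation}\label{e.noloss}
 \|(U_jg_{j,l})_j\|_{Z_q}\lesssim\Bigl(\sum_n\Bigl\|\Bigl(\sum_{j\in J_n}S_{j+l}^2\Bigr)^{1/2}\Bigr\|_q^{q\vee2}\Bigr)^{1/(q\vee2)}\le\|Sg\|_q\lesssim\|g\|_q .
\end{equation}
We now obtain decay in $l$ when $q=2$. For an edge $e=(a,b)$ occurring in $g_{j,l}$, let
\[
 \omega_e(x):=\exp(-c\,d(x,a)/\rho_j)+\exp(-c\,d(x,b)/\rho_j).
\]
Then $|U_j\one_e|\lesssim(1\wedge2^l)\,\omega_e$. This follows from \eqref{e.U1} if $l\le0$, and from \eqref{e.U2} and \eqref{e.hk} if $l>0$.

Only boundedly many of these edges have an endpoint in a given ball $B(x,\rho_j)$. Indeed, both endpoints then lie in $W_j\cap B(x,2\rho_j)$ if $l\le0$, and in $W_{j+l-1}\cap B(x,3\rho_{j+l-1})$ if $l>0$. By doubling, $\sum_e\omega_e\lesssim1$ and $\int\omega_e\dif m\lesssim V(\rho_j)$. The Cauchy--Schwarz inequality gives
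\[
 \sigma(\rho_j)^{-1}\|U_jg_{j,l}\|_{L^2(m)}^2\lesssim(1\wedge4^l)\,\rho_j\sum_{e\in\sH_{j+l}}c_e^2\lesssim2^{-|l|}\|S_{j+l}\|_{L^2(\nu)}^2 .
\]
Summing over $j$, we get
\begin{equation}\label{e.decay}
 \|(U_jg_{j,l})_j\|_{Z_2}\lesssim2^{-|l|/2}\|g\|_2 .
\end{equation}

Given $q\ne2$, choose $q_1\in(1,\infty)$ so that $q$ lies strictly between $2$ and $q_1$. On each side of $2$, the number $1/(q\vee2)$ is an affine function of $1/q$. Hence $Z_q$ is the complex interpolation space between $Z_2$ and $Z_{q_1}$ corresponding to $q$ \cite[Sections~1.18.1 and~1.18.4]{Tri78}. The map $g\mapsto(U_jg_{j,l})_j$ is linear. So \eqref{e.noloss} at $q_1$ and \eqref{e.decay} give $\varepsilon=\varepsilon(q)>0$ with
\begin{equation}\label{e.first}
 \|(U_jg_{j,l})_j\|_{Z_q}\lesssim2^{-\varepsilon|l|}\|g\|_q .
\end{equation}

\emph{Step 3. The second sum.}
Let $l\ge1$ and $i=j-l$, and put $w_i(x):=\int_{[o,x]}D_ig\dif\nu$, so that $\partial w_i=D_ig$. The function $D_ig$ has mean zero on each edge of level $i+1$. By Lemma~\ref{l.edges}(3), $w_i$ vanishes on $N_{i+1}$. Therefore
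\[
 |w_i(x)|\le\int_{B(x,\rho_{i+1})}|D_ig|\dif\nu\lesssim\rho_i\,\sK_i(D_ig)(x).
\]
The first inequality shows that $w_i$ has compact support, so $w_i\in\core$. By \eqref{e.U3},
\[
 |U_jD_ig|\lesssim2^{-l}\sM\bigl(\sK_i(D_ig)\bigr).
\]
The set $J_n-l$ consists of a subset of $J_n$ and at most $l$ further indices. Each further index lies in some $J_{n'}$ with $n'<n$, and then $2^{-n}m\le2^{-n'}m$. We apply the Fefferman--Stein inequality, and then Lemma~\ref{l.transfer} to each of these at most $l+1$ groups. This yields
\[
 \Bigl\|\Bigl(\sum_{j\in J_n}|U_jD_{j-l}g|^2\Bigr)^{1/2}\Bigr\|_{L^q(2^{-n}m)}\lesssim(l+1)2^{-l}\Bigl\|\Bigl(\sum_{j\in J_n}|D_{j-l}g|^2\Bigr)^{1/2}\Bigr\|_{L^q(\nu)} .
\]
By \eqref{e.mink} and Lemma~\ref{l.mart},
\begin{equation}\label{e.second}
 \|(U_jD_{j-l}g)_j\|_{Z_q}\lesssim(l+1)2^{-l}\|g\|_q .
\end{equation}
To finish, apply $U_j$ to \eqref{e.split} and sum \eqref{e.first} and \eqref{e.second} over $l$.
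\end{proof}

\section{The Lorentz space inequalities}\label{s.upper}

We now prove the upper bounds in Theorem~\ref{t.symbol}. Both come from a single bilinear estimate.

\subsection{A rearrangement inequality}

\begin{lemma}\label{l.rearr}
Let $\mu$ and $\tilde\mu$ be $\sigma$-finite nonatomic measures. Let $a_n,\tilde a_n>0$ satisfy either $\tilde a_n/a_n=2^n$ for all $n\in\bZ$, or $\tilde a_n/a_n=2^{-n}$ for all $n\in\bZ$. Let $F_n$ and $G_n$ be sublinear maps from $L^2(\mu)$ and $L^2(\tilde\mu)$, respectively, to nonnegative measurable functions on $X$. Assume that
\begin{align}
 \sum_n\|F_ng\|_{L^q(a_nm)}^2&\lesssim\|g\|_q^2\qquad\text{for }1<q\le2,\label{e.hypF}\\
 \sum_n\|G_nh\|_{L^q(\tilde a_nm)}^q&\lesssim\|h\|_q^q\qquad\text{for }2\le q<\infty.\label{e.hypG}
\end{align}
Let $1<p<2$, $p\le s\le2$ and $1/u=1/s-1/2$. Then, for every nonnegative sequence $(b_n)$,
\[
 \sum_nb_n\,a_n^{1/p}\,\tilde a_n^{1/p'}\int F_ng\,G_nh\dif m\lesssim\|(b_n)\|_{\ell^u}\|g\|_p\|h\|_{p',s'} .
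\]
\end{lemma}
\begin{proof}
\emph{Step 1. Level sets of $F_ng$.}
Let $f_n^*$ and $f_n^{**}$ be the rearrangement of $F_ng$ with respect to $a_nm$ and its running average. The map
\[
 Tg(\tau):=\Bigl(\sum_nf_n^{**}(\tau)^2\Bigr)^{1/2},\qquad\tau>0,
\]
is sublinear. By H\"older's inequality and \eqref{e.hypF}, $Tg(\tau)\lesssim\tau^{-1/q}\|g\|_q$ for $1<q\le2$. So $T$ is of weak type $(q,q)$ in this range, and Marcinkiewicz's theorem gives $\|Tg\|_{L^p(0,\infty)}\lesssim\|g\|_p$. Put $x_{n,k}:=2^{k/p}f_n^*(2^k)$ for $k\in\bZ$. Since $Tg$ is nonincreasing,
\begin{equation}\label{e.xnk}
 \sum_k\Bigl(\sum_nx_{n,k}^2\Bigr)^{p/2}\lesssim\|g\|_p^p .
\end{equation}
Let $\Omega_{n,k}:=\{f_n^*(2^{k+1})<F_ng\le f_n^*(2^k)\}$. For fixed $n$, these sets partition $\{F_ng>0\}$ up to a null set, and $a_nm(\Omega_{n,k})\le2^{k+1}$.

\emph{Step 2. Splitting $G_nh$.}
Let $\omega$ be the measure on $\bZ\times X$ that equals $\tilde a_nm$ on $\{n\}\times X$, and let $H(n,x):=G_nh(x)$. Since $p'>2$, \eqref{e.hypG} and Marcinkiewicz's theorem give $\|H\|_{L^{p',s'}(\omega)}\lesssim\|h\|_{p',s'}$. The functions $H_k(n,x):=H(n,x)\one_{\Omega_{n,k}}(x)$ have disjoint supports. As $s'\le p'$, Lemma~\ref{l.lowerest} gives
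\begin{equation}\label{e.Hk}
 \sum_k\|H_k\|_{L^{p',s'}(\omega)}^{p'}\lesssim\|h\|_{p',s'}^{p'} .
\end{equation}

\emph{Step 3. Summation.}
Put $\tau_{n,k}:=2^{k+1}\tilde a_n/a_n$, so that $\omega(\{n\}\times\Omega_{n,k})\le\tau_{n,k}$. Then
\begin{align*}
 a_n^{1/p}\tilde a_n^{1/p'}\int_{\Omega_{n,k}}F_ng\,G_nh\dif m
 &\le\Bigl(\frac{a_n}{2^k\tilde a_n}\Bigr)^{1/p}x_{n,k}\int_{\{n\}\times\Omega_{n,k}}H_k\dif\omega\\
 &\le2^{1/p}\,x_{n,k}\,\tau_{n,k}^{1/p'}H_k^{**}(\tau_{n,k}).
\end{align*}
For fixed $k$ the intervals $(\tau_{n,k}/2,\tau_{n,k})$, $n\in\bZ$, are disjoint. Since $H_k^{**}$ is nonincreasing,
\[
 \bigl\|\bigl(\tau_{n,k}^{1/p'}H_k^{**}(\tau_{n,k})\bigr)_n\bigr\|_{\ell^{s'}}\lesssim\|H_k\|_{L^{p',s'}(\omega)} .
\]
We have $1/u+1/2+1/s'=1$. By H\"older's inequality in $n$, the sum in the statement is at most
\[
 C\|(b_n)\|_{\ell^u}\sum_k\Bigl(\sum_nx_{n,k}^2\Bigr)^{1/2}\|H_k\|_{L^{p',s'}(\omega)} .
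\]
Now apply H\"older's inequality in $k$, with \eqref{e.xnk} and \eqref{e.Hk}.
\end{proof}

\subsection{The upper bounds and duality}

By \eqref{e.adm}, an admissible function satisfies $\varphi(2\mu)\lesssim\varphi(\mu)$. Iterating, we find for each fixed $a\ge2$ that
\begin{equation}\label{e.adm2}
 \lambda^k|\varphi^{(k)}(\lambda)|\le C_{k,a}\,\varphi(\mu)\qquad\text{for }\lambda/a\le\mu\le\lambda/2 .
\end{equation}

\begin{proposition}\label{p.upper}
Let $p,r,s,u$ and $\varphi$ be as in Theorem~\ref{t.symbol}. Let $h\in L^2(m)$ be such that $v:=\gen^{-1}\varphi(\gen)h$ is defined and belongs to $\domain$. Then
\[
 \Bigl|\int g\,\partial v\dif\nu\Bigr|\lesssim[\varphi/\phi_p]_u\,\|g\|_{p,r}\|h\|_{p',s'},\qquad g\in L^2(\nu).
\]
In particular, $\Ri_{p',s',r'}(\varphi)\lesssim[\varphi/\phi_p]_u$.
\end{proposition}
\begin{proof}
Choose a smooth $\theta$ with $\one_{[0,1]}\le\theta\le\one_{[0,2]}$ on $[0,\infty)$. The functions $\eta_j(\lambda):=\theta(t_j\lambda)-\theta(t_{j+1}\lambda)$ sum to $1$ on $(0,\infty)$. They are supported in the intervals $[1/t_{j+1},2/t_j]$, which have bounded overlap by \eqref{e.growth}. Put
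\[
 \beta_j:=\frac{\varphi(1/t_{j+2})}{\phi_p(1/t_{j+2})},\qquad b_n:=\sup_{j\in J_n}\beta_j,\qquad
 M_j(\lambda):=\frac{\eu^{t_j\lambda}\,\eta_j(\lambda)}{t_j\lambda}\cdot\frac{\varphi(\lambda)}{\beta_j\,\phi_p(1/t_j)} .
\]
By \eqref{e.shift}, $\|(b_n)\|_{\ell^u}\lesssim[\varphi/\phi_p]_u$.

On the support of $\eta_j$ we have $t_j\lambda\asymp1$. There \eqref{e.adm2} gives $\lambda^k|\varphi^{(k)}(\lambda)|\lesssim\varphi(1/t_{j+2})\le\beta_j\phi_p(1/t_j)$. Hence $\lambda^k|M_j^{(k)}(\lambda)|\lesssim1$ for $k\le k_0$. By Lemma~\ref{l.heat}(2), the finite sums $\sum_j\pm M_j(\gen)$ are uniformly bounded on $L^q(m)$. Let $G_nh:=(\sum_{j\in J_n}|M_j(\gen)h|^2)^{1/2}$. Khintchine's inequality and \eqref{e.mink} give
\begin{equation}\label{e.Gsq}
 \Bigl(\sum_n\|G_nh\|_{L^q(m)}^{q\vee2}\Bigr)^{1/(q\vee2)}\lesssim\|h\|_q,\qquad1<q<\infty .
\end{equation}

Since $\ker\gen=\{0\}$, the series $\sum_j\eta_j(\gen)v$ converges to $v$ in $\domain$. By \eqref{e.phi},
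\[
 \eta_j(\gen)v=\beta_j\,\sigma(\rho_j)^{-1/p}\,V(\rho_j)P_{t_j}M_j(\gen)h .
\]
The Cauchy--Schwarz inequality within each $J_n$ now gives
\begin{equation}\label{e.bilinear}
 \Bigl|\int g\,\partial v\dif\nu\Bigr|=\Bigl|\sum_j\frac{\beta_j}{\sigma(\rho_j)^{1/p}}\langle U_jg,M_j(\gen)h\rangle\Bigr|\le\sum_nb_n2^{-n/p}\int F_ng\,G_nh\dif m,
\end{equation}
with $F_n$ as in Proposition~\ref{p.square}. We estimate the last sum using that proposition and \eqref{e.Gsq}.

If $p<2$, apply Lemma~\ref{l.rearr} with $a_n=2^{-n}$, $\tilde a_n=1$ and $s\wedge2$ in place of $s$. The sum is at most $C\|(b_n)\|_{\ell^u}\|g\|_p\|h\|_{p',s'\vee2}$.

If $p>2$, exchange the roles of $(F_n,g)$ and $(G_n,h)$. Apply the lemma with $a_n=1$, $\tilde a_n=2^{-n}$ and $(p',r'\wedge2)$ in place of $(p,s)$. The sum is at most $C\|(b_n)\|_{\ell^u}\|h\|_{p'}\|g\|_{p,r\vee2}$.

If $p=2$, then $u=\infty$, and the Cauchy--Schwarz inequality bounds the sum by $C\|(b_n)\|_{\ell^\infty}\|g\|_2\|h\|_2$.

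In each case the assertion follows, because $r\le p$, $s'\le p'$, and Lorentz spaces increase with their second index.
\end{proof}

The passage to the reverse inequality is the usual duality argument; compare \cite{CD99} and \cite[Section~5.2]{BCC26a}.

\begin{lemma}\label{l.dual}
For admissible $\varphi$, $p\in(1,\infty)$ and all $r,s\in[1,\infty]$, we have $\RR_{p,r,s}(\varphi)\lesssim\Ri_{p',s',r'}(\varphi)$.
\end{lemma}
\begin{proof}
Let $f\in\domain$, $t>0$ and $h\in L^1(m)\cap L^\infty(m)$. The functions $h_k:=(I-P_k)^2P_th$ belong to $\test$, converge to $P_th$ in $L^2(m)$, and satisfy $\|h_k\|_{p',s'}\le4\|h\|_{p',s'}$. Also $\varphi(\gen)h_k\to\varphi(\gen)P_th$ in $L^2(m)$, since $\varphi(\gen)P_t$ is bounded. Hence
\[
 |\langle\varphi(\gen)P_tf,h\rangle|=\lim_{k\to\infty}|\form(f,\gen^{-1}\varphi(\gen)h_k)|\lesssim\Ri_{p',s',r'}(\varphi)\,\|\partial f\|_{p,r}\|h\|_{p',s'} .
\]
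Take the supremum over $h$.
\end{proof}

These proofs give the reverse inequalities for all $f\in\domain$, and the Riesz inequalities for all $h$ as in Proposition~\ref{p.upper}. This includes the test functions for $\riesz_p$ used in \cite{BCC26a}.

\section{Sharpness of the inequalities}\label{s.lower}

This section proves lower bounds for $\RR_{p,r,s}(\varphi)$ for all $r,s\in[1,\infty]$, and deduces the two theorems. We fix $p\in(1,\infty)$ and an admissible $\varphi$, and write $b:=\varphi/\phi_p$.

\subsection{Random sums of tent functions}

\begin{lemma}\label{l.spectral}
There is $a_0\ge1$, depending only on $X$, such that for every good arc $I$ of length $\ell$ and every $t\in(0,\Psi(\ell)]$,
\[
 \langle\varphi(\gen)P_t\psi_I,\psi_I\rangle\gtrsim b\bigl(2a_0/\Psi(\ell)\bigr)\,\sigma(\ell)^{1/p'} .
\]
\end{lemma}
\begin{proof}
Let $\tau=\Psi(\ell)$, and let $\mu_I$ be the spectral measure of $\psi_I$ for $\gen$. By \eqref{e.tent}, its total mass is at least $cV(\ell)$, and $\int\lambda\dif\mu_I=4/\ell=4V(\ell)/\tau$. Hence $\mu_I((a/\tau,\infty))\le4V(\ell)/a$ for $a\ge1$.

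Define $\ell'\ge\ell$ by $\Psi(\ell')=a\tau$. Since $V^2=\Psi\sigma$, we have $V(\ell')\ge a^{1/2}V(\ell)$. As $I$ is good, $\|\psi_I\|_1\lesssim V(\ell)$. By \eqref{e.hk},
\[
 \mu_I\bigl([0,1/(a\tau))\bigr)\le\eu\,\langle P_{a\tau}\psi_I,\psi_I\rangle\lesssim\frac{\|\psi_I\|_1^2}{V(\ell')}\lesssim a^{-1/2}V(\ell).
\]
For a large constant $a=a_0$, the interval $[1/(a_0\tau),a_0/\tau]$ therefore has $\mu_I$-measure at least $cV(\ell)/2$. On this interval, \eqref{e.adm2} gives
\[
 \varphi(\lambda)\eu^{-t\lambda}\gtrsim\varphi(2a_0/\tau)\ge b(2a_0/\tau)\,\phi_p(1/\tau).
\]
Finally, $\phi_p(1/\tau)V(\ell)=\sigma(\ell)^{1/p'}$.
\end{proof}

\begin{proposition}\label{p.lower}
Let $\sN\subset\bZ$ have $N<\infty$ elements. For $n\in\sN$, let $\ell_n$ satisfy $2^n\le\sigma(\ell_n)<2^{n+1}$, and put $b_n:=b(2a_0/\Psi(\ell_n))$. Then, for all $r,s\in[1,\infty]$ and all nonnegative $x=(x_n)$ and $y=(y_n)$,
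\begin{align}
 \sum_{n\in\sN}b_nx_ny_n&\lesssim\RR_{p,r,s}(\varphi)\,\min\bigl\{\|x\|_{\ell^2}\|y\|_{\ell^{s'}},\ \|x\|_{\ell^r}\|y\|_{\ell^2}\bigr\},\label{e.low1}\\
 \sum_{n\in\sN}b_n&\lesssim\RR_{p,r,s}(\varphi)\,\min\bigl\{N^{1/p+1/s'},\ N^{1/r+1/p'}\bigr\}.\label{e.low2}
\end{align}
The constants do not depend on $\sN$ or on the $\ell_n$.
\end{proposition}
\begin{proof}
\emph{Step 1. The pairing.}
For each $n\in\sN$, let $\sI_n$ be a finite nonempty family of good arcs of length $\ell_n$. Assume that they meet only at endpoints and have $\ell_n$-separated midpoints. Put $\nu_n:=\ell_n\,\#\sI_n$ and $m_n:=V(\ell_n)\,\#\sI_n=\sigma(\ell_n)\nu_n$. With independent uniform signs $\epsilon_I$, define
\[
 f:=\sum_nx_n\,\ell_n\nu_n^{-1/p}\sum_{I\in\sI_n}\epsilon_I\psi_I,\qquad h:=\sum_ny_n\,m_n^{-1/p'}\sum_{I\in\sI_n}\epsilon_I\psi_I .
\]
Let $t:=\min_n\Psi(\ell_n)$. The terms with $I\ne I'$ have expectation zero. So Lemma~\ref{l.spectral} gives
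\[
 \bE\langle\varphi(\gen)P_tf,h\rangle\gtrsim\sum_nx_ny_nb_n\,\nu_n^{1/p'}m_n^{-1/p'}\sigma(\ell_n)^{1/p'}=\sum_nb_nx_ny_n .
\]
Since $f\in\core$, it follows that
\begin{equation}\label{e.pair}
 \sum_nb_nx_ny_n\lesssim\RR_{p,r,s}(\varphi)\;\bE\bigl[\|\partial f\|_{L^{p,r}(\nu)}\|h\|_{L^{p',s'}(m)}\bigr].
\end{equation}

By \eqref{e.tent}, $\sum_{I\in\sI_n}\ell_n|\partial\psi_I|$ is at most $2$ and is supported on a set of $\nu$-measure $\nu_n$. The balls $B(z_I,\kappa\ell_n)$, $I\in\sI_n$, have bounded overlap. So $\sum_{I\in\sI_n}\psi_I$ is bounded by a constant and is supported on a set of $m$-measure at most $Cm_n$. Thus $\partial f$ and $h$ have the form required in Lemma~\ref{l.sums}.

\emph{Step 2. Two kinds of families.}
Let $R:=4\kappa\max_n\ell_n$, and fix a base point $w\in X$. Since $X$ is unbounded, arcs of every length start from every point.

For the \emph{linear} family, fix an arc $\Gamma_w$ of length $R$ starting at $w$. Cut its initial part of length $\lfloor R/\ell_n\rfloor\ell_n$ into pieces of length $\ell_n$, and let $\sI_n$ consist of the good pieces. By Lemma~\ref{l.good}, $\nu_n\asymp R$ and $m_n\asymp2^nR$.

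For the \emph{solid} family, take a maximal $3\kappa\ell_n$-separated subset of $B(w,R)$. From each of its points draw an arc of length $\kappa\ell_n$, cut it into $\kappa$ equal pieces, and put one good piece in $\sI_n$. By \eqref{e.vol}, $m_n\asymp V(R)$ and $\nu_n\asymp2^{-n}V(R)$.

In both cases all the tents vanish outside $B(w,2R)$.

\emph{Step 3. Four choices.}
We use the same kind of family for all $n\in\sN$. We take either a common base point, or base points $w_n$ at mutual distance at least $4R$. In the second case we take $x_n=y_n=1$. Lemma~\ref{l.sums} gives the following bounds, up to constants; the letter indicates the part used.
\[
\begin{array}{ll|ll}
 \text{family}&\text{base points}&\|\partial f\|_{p,r}&\|h\|_{p',s'}\\\hline
 \text{linear}&\text{common}&\|x\|_{\ell^2}\ \ \text{(b)}&\|y\|_{\ell^{s'}}\ \ \text{(a)}\\
 \text{solid}&\text{common}&\|x\|_{\ell^r}\ \ \text{(a)}&\|y\|_{\ell^2}\ \ \text{(b)}\\
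 \text{linear}&\text{separated}&N^{1/p}\ \ \text{(c)}&N^{1/s'}\ \ \text{(a)}\\
 \text{solid}&\text{separated}&N^{1/r}\ \ \text{(a)}&N^{1/p'}\ \ \text{(c)}
\end{array}
\]
The common set in part (b) is $\Gamma_w$ in the first row and $B(w,2R)$ in the second. The bounds marked (b) hold in expectation, and all others hold for every choice of signs. Inserting the four rows in \eqref{e.pair} proves \eqref{e.low1} and \eqref{e.low2}.
\end{proof}

\subsection{Proofs of Theorems~\ref{t.lorentz} and~\ref{t.symbol}}

\begin{proof}[Proof of Theorem~\ref{t.symbol}]
Since $r\le s$, at most one of the two terms in \eqref{e.u} is nonzero. Taking the supremum over $x$ and $y$ in the corresponding inequality of \eqref{e.low1}, we obtain $\|(b_n)_{n\in\sN}\|_{\ell^u}\lesssim\RR_{p,r,s}(\varphi)$. The supremum of the left side over $\sN$ and the $\ell_n$ is $[b(2a_0\,\cdot)]_u$, which is comparable to $[b]_u$ by \eqref{e.shift}. With Lemma~\ref{l.dual} and Proposition~\ref{p.upper}, this gives
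\[
 [\varphi/\phi_p]_u\lesssim\RR_{p,r,s}(\varphi)\lesssim\Ri_{p',s',r'}(\varphi)\lesssim[\varphi/\phi_p]_u .
\]
The involution $(p,r,s)\mapsto(p',s',r')$ preserves the hypotheses and the value of $u$. Both assertions follow.
\end{proof}

If $\varphi$ is bounded, then $P_t$ can be dropped from the definition of $\RR_{p,r,s}(\varphi)$. Indeed, contractivity of $P_t$ and Fatou's lemma give
\begin{equation}\label{e.drop}
 \sup_{t>0}\|\varphi(\gen)P_tf\|_{p,s}=\|\varphi(\gen)f\|_{p,s}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.lorentz}]
The least constants in \eqref{e.RR} and \eqref{e.R} are $\RR_{p,r,s}(\phi_p)$ and $\Ri_{p,r,s}(\phi_{p'})$. Part (1) is therefore Theorem~\ref{t.symbol} with $u=\infty$.

For part (2), the continuous function $\log\sigma$ is unbounded, so infinitely many $\Lambda_n$ are nonempty. Suppose that \eqref{e.RR} holds. Apply Proposition~\ref{p.lower} with $\varphi=\phi_p$ and $x_n=y_n=1$. For all $N$ we get
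\[
 N\lesssim\min\bigl\{N^{1/2+1/s'},\ N^{1/r+1/2},\ N^{1/p+1/s'},\ N^{1/r+1/p'}\bigr\}.
\]
Hence $s\ge2$, $r\le2$, $s\ge p$ and $r\le p$.

If \eqref{e.R} holds, then \eqref{e.RR} holds for $(p',s',r')$ by Lemma~\ref{l.dual}. So $s'\le p'\wedge2$ and $r'\ge p'\vee2$, which are the same conditions.

Finally, let $\sigma$ be unbounded and suppose that \eqref{e.RR} holds for $t=1$. By \eqref{e.drop}, $\RR_{p,r,s}(\varphi)<\infty$ for $\varphi(\lambda)=\phi_p(\lambda)\eu^{-\lambda}$. For all large $n$, the set $\Lambda_n$ is nonempty and $b_n=\exp(-2a_0/\Psi(\ell_n))\ge1/2$. The same argument applies with $\sN$ chosen among these $n$.
\end{proof}

\section{Fractional powers and the case \texorpdfstring{$p=1$}{p=1}}\label{s.cases}

It remains to evaluate $[\varphi/\phi_p]_u$ for the symbols in the corollaries, and to treat the endpoint.

\begin{proof}[Proof of Corollary~\ref{c.power}]
Let $\varphi(\lambda):=\lambda^\gamma\eu^{-\lambda}\log^{-\beta}(\eu+1/\lambda)$. It is bounded, and it satisfies \eqref{e.adm} uniformly in $\gamma\in(0,1)$. By \eqref{e.drop} and Theorem~\ref{t.symbol}, the least constant in $\|\varphi(\gen)f\|_p\le C\|\partial f\|_p$ is comparable to $[\varphi/\phi_p]_u$ with $u=1/\delta$.

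Put $a:=\dimw/(\dimf-1)$. There is $n_0\ge1$ such that, for $n\ge n_0$, the set $\Lambda_n$ is nonempty and its points satisfy $\lambda\asymp2^{-an}$ and $\phi_p(\lambda)\asymp\lambda^{\gamma_p}$. The other sets $\Lambda_n$ lie in a half-line $[c,\infty)$, on which $\varphi/\phi_p\lesssim\eu^{-\lambda/2}$. By \eqref{e.shift}, each interval $[2^k,2^{k+1}]$ meets boundedly many of them, so their total contribution is bounded. Therefore
\[
 [\varphi/\phi_p]_u^u\asymp\sum_{n\ge n_0}2^{-an(\gamma-\gamma_p)u}\,n^{-\beta u}.
\]
For $\beta=0$, the sum diverges if $\gamma\le\gamma_p$, and is comparable to $(\gamma-\gamma_p)^{-1}$ otherwise. For $\gamma=\gamma_p$, it converges exactly when $\beta u>1$. This proves (1) and (2).

For (3), take $V(\rho)=\rho^{\dimf}$. We use three facts from \cite[Lemmas~2.12 and~3.2, Corollary~3.5]{BCC26a}: the core is dense in $W^{1,p}(X)$, the operator $\gen^{\gamma_p}P_t$ is bounded on $L^p(m)$, and $\gen^{\gamma_p}P_tf_0$ converges in $L^p(m)$ as $t\downarrow0$ when $f_0\in\core$. Since $L^p\subset L^{p,2}$, the first two extend \eqref{e.RR} with $(r,s)=(p,2)$ to $W^{1,p}(X)$. The third then gives
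\[
 \limsup_{t,t'\downarrow0}\|\gen^{\gamma_p}(P_t-P_{t'})f\|_{p,2}\lesssim\inf_{f_0\in\core}\|\partial(f-f_0)\|_p=0 .
\]
Part (3) follows from the completeness of $L^{p,2}(m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.classical}]
Let $\varphi(\lambda)=\lambda^{1/2}$. At $\lambda=1/\Psi(\rho)$ we have $\varphi/\phi_{p'}=\sigma(\rho)^{1/2-1/p}$. Let $p\ne2$, the other case being the $L^2$ isometry. Theorem~\ref{t.symbol} and summation of a geometric series give $\Ri_{p,p,p}(\varphi)\asymp\sup_\rho\sigma(\rho)^{1/2-1/p}$. Every $h\in L^p(m)\cap L^2(m)$ is an $L^2$-limit of functions $h_k\in\test$ with $\|h_k\|_p\le4\|h\|_p$. By Fatou's lemma, boundedness on $\test$ is thus equivalent to boundedness on $L^p(m)\cap L^2(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.one}]
Write $\gamma=\gamma_1=\dimf/\dimw$. By \cite[Theorem~3.1 and Lemma~3.2]{BCC26a}, the semigroup is conservative, $\gen^\gamma P_1$ is bounded in the supremum norm, and $p_t(x,y)\gtrsim t^{-\gamma}$ for $d(x,y)\le5t^{1/\dimw}$.

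Let $R\ge2$, and let $I$ be a good arc of length $8R$. Define
\[
 f(x):=1\wedge\bigl(R+1-d(z_I,\pi_I(x))\bigr)_+ .
\]
Then $f\in\core$ vanishes outside $B(z_I,8\kappa R)$, and $\|\partial f\|_1=\form(f,f)=2$. For $1\le\rho\le R$, take $y,y'\in I$ on the same side of $z_I$, at distances $R-\rho$ and $R+1+\rho$ from it. Then $f=1$ on $B(y,\rho)$, $f=0$ on $B(y',\rho)$, and $d(y,y')\le3\rho$. With $t=\rho^{\dimw}$, it follows that
\[
 \langle f-P_tf,f\rangle=\frac12\iint p_t(x,x')\,|f(x)-f(x')|^2\dif m(x)\dif m(x')\ge ct^{\gamma}.
\]
By the spectral theorem, $\langle P_1f-P_{1+t}f,f\rangle$ is nonnegative and at least $\langle f-P_tf,f\rangle-\form(f,f)$. Hence $F:=\gen^\gamma P_1f$ satisfies
\[
 \langle F,f\rangle=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty\langle P_1f-P_{1+t}f,f\rangle\frac{\mathrm dt}{t^{1+\gamma}}\ge c\log R-C .
\]
On the other hand, $\|F\|_\infty\le C$ and $0\le f\le1$, so H\"older's inequality gives
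\[
 \langle F,f\rangle\le C+\int_1^{CR^{\dimf}}\tau F^*(\tau)\frac{\mathrm d\tau}\tau\le C+C(\log R)^{1-1/s}\|F\|_{1,s} .
\]
Thus $\|F\|_{1,s}\gtrsim(\log R)^{1/s}$ for large $R$, while $\|\partial f\|_1=2$.
\end{proof}

\appendix
\section{Facts about Lorentz spaces}\label{s.facts}

Let $\mu$ be a $\sigma$-finite nonatomic measure. We write $F^*$ for the nonincreasing rearrangement of $|F|$, and $F^{**}(\tau):=\tau^{-1}\int_0^\tau F^*$. The map $F\mapsto F^{**}$ is subadditive. For $1<q<\infty$ and $1\le v\le\infty$, we set
\[
 \|F\|_{q,v}:=\|\tau^{1/q}F^{**}(\tau)\|_{L^v(\mathrm d\tau/\tau)},\qquad\|F\|_{1,v}:=\|\tau F^*(\tau)\|_{L^v(\mathrm d\tau/\tau)} .
\]
For $1<q<\infty$ we use the following standard facts \cite[Chapter~4]{BS88}.
\begin{enumerate}[(i)]
\item $L^{q,q}=L^q$ with equivalent norms, and $L^{q,v}$ increases with $v$. For $v<\infty$, one has $\|F\|_{q,v}^v\asymp\int_0^\infty\xi^{v-1}\mu(|F|>\xi)^{v/q}\dif\xi$.
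\item $\int|FG|\dif\mu\lesssim\|F\|_{q,v}\|G\|_{q',v'}$. Conversely, $\|F\|_{q,v}$ is at most a constant times the supremum of $|\int FG\dif\mu|$ over $G\in L^1\cap L^\infty$ with $\|G\|_{q',v'}\le1$.
\item A sublinear map of weak types $(q_0,q_0)$ and $(q_1,q_1)$ is bounded on $L^{q,v}$ for $q_0<q<q_1$ (Marcinkiewicz's theorem). A linear contraction of $L^1$ and $L^\infty$ is a contraction of $L^{q,v}$.
\end{enumerate}
We also use
\begin{equation}\label{e.mink}
 \Bigl(\sum_n\|w_n\|_q^{q\vee2}\Bigr)^{1/(q\vee2)}\le\Bigl\|\Bigl(\sum_n|w_n|^2\Bigr)^{1/2}\Bigr\|_q .
\end{equation}
This is Minkowski's inequality for $q\le2$, and follows from $\ell^2\subset\ell^q$ for $q\ge2$. The next lemma is the well-known lower $q$-estimate for Lorentz spaces.

\begin{lemma}\label{l.lowerest}
Let $1<q<\infty$ and $1\le v\le q$. If the functions $H_k$ have disjoint supports and $|H_k|\le|H|$, then $\sum_k\|H_k\|_{q,v}^q\lesssim\|H\|_{q,v}^q$.
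\end{lemma}
\begin{proof}
By (i) and Minkowski's inequality in $\ell^{q/v}$,
\[
 \Bigl(\sum_k\|H_k\|_{q,v}^q\Bigr)^{v/q}\lesssim\int_0^\infty\xi^{v-1}\Bigl(\sum_k\mu(|H_k|>\xi)\Bigr)^{v/q}\dif\xi\lesssim\|H\|_{q,v}^v .\qedhere
\]
\end{proof}

\begin{lemma}\label{l.sums}
Let $1<q<\infty$, $1\le v\le\infty$ and $\mu_*>0$, and let $\sN\subset\bZ$ have $N<\infty$ elements. Let $H=\sum_{n\in\sN}x_n\sum_{I\in\sI_n}\epsilon_Iw_I$ be a finite sum with $x_n\ge0$ and independent uniform signs $\epsilon_I$. Suppose that
\[
 \sum_{I\in\sI_n}|w_I|\lesssim\mu_n^{-1/q}\one_{A_n},\qquad\mu(A_n)\lesssim\mu_n .
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mu_n\asymp2^n\mu_*$ for all $n$, or $\mu_n\asymp2^{-n}\mu_*$ for all $n$, then $\|H\|_{q,v}\lesssim\|x\|_{\ell^v}$.
\item If $\mu_n\asymp\mu_*$ and the sets $A_n$ coincide, then $\bE\|H\|_{q,v}\lesssim\|x\|_{\ell^2}$.
\item If $\mu_n\asymp\mu_*$, the sets $A_n$ are disjoint, and all $x_n=1$, then $\|H\|_{q,v}\lesssim N^{1/q}$.
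\end{enumerate}
\end{lemma}
\begin{proof}
(a) By symmetry, assume that $\mu_n\asymp2^n\mu_*$. Subadditivity gives $H^{**}(\tau)\lesssim\sum_nx_n\mu_n^{-1/q}\min(1,\mu_n/\tau)$. For $2^k\mu_*\le\tau\le2^{k+1}\mu_*$, it follows that
\[
 \tau^{1/q}H^{**}(\tau)\lesssim\sum_nx_n\min\bigl(2^{(k-n)/q},2^{(n-k)/q'}\bigr).
\]
Apply Young's inequality on $\bZ$.

(b) Since $H$ is supported on a set of measure at most $C\mu_*$, we have $\|H\|_{q,v}\lesssim\mu_*^{1/(2q)}\|H\|_{2q}$. By Khintchine's inequality, $\bE\|H\|_{2q}\lesssim\mu_*^{-1/q}\mu_*^{1/(2q)}\|x\|_{\ell^2}$.

(c) Here $|H|\lesssim\mu_*^{-1/q}$, and $H$ is supported on a set of measure at most $CN\mu_*$.
\end{proof}

\begin{thebibliography}{CDDD03}

\bibitem[BCC26a]{BCC26a} F.~Baudoin, A.~Chen and L.~Chen, \emph{Riesz transform on Ahlfors regular metric trees}, arXiv:2609.33858.

\bibitem[BCC26b]{BCC26b} F.~Baudoin, A.~Chen and L.~Chen, \emph{Riesz transform on eventually Gaussian local trees}, arXiv:2609.34331.

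\bibitem[BC23]{BC23} F.~Baudoin and L.~Chen, \emph{Sobolev spaces and Poincar\'e inequalities on the Vicsek fractal}, Ann. Fenn. Math. 48 (2023); arXiv:2207.02949.

\bibitem[BCY25]{BCY25} F.~Baudoin, L.~Chen and M.~Yang, \emph{Korevaar--Schoen and heat kernel characterizations of Sobolev and BV spaces on local trees}, arXiv:2505.10177.

\bibitem[BS88]{BS88} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem[Bur66]{Bur66} D.~L.~Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem[CCFR17]{CCFR17} L.~Chen, T.~Coulhon, J.~Feneuil and E.~Russ, \emph{Riesz transform for $1\le p\le2$ without Gaussian heat kernel bound}, J. Geom. Anal. 27 (2017), 1489--1514.

\bibitem[CDDD03]{CDDD03} A.~Cohen, W.~Dahmen, I.~Daubechies and R.~DeVore, \emph{Harmonic analysis of the space BV}, Rev. Mat. Iberoam. 19 (2003), 235--263.

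\bibitem[CD99]{CD99} T.~Coulhon and X.~T.~Duong, \emph{Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. 351 (1999), 1151--1169.

\bibitem[Dav97]{Dav97} E.~B.~Davies, \emph{Non-Gaussian aspects of heat kernel behaviour}, J. London Math. Soc. (2) 55 (1997), 105--125.

\bibitem[DR24]{DR24} B.~Devyver and E.~Russ, \emph{Reverse inequalities for quasi-Riesz transform on the Vicsek cable system}, preprint, 2024.

\bibitem[DOS02]{DOS02} X.~T.~Duong, E.~M.~Ouhabaz and A.~Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002), 443--485.

\bibitem[Fen26]{Fen26} J.~Feneuil, \emph{Reverse inequalities for super-Riesz transforms on graphs with a slow diffusion}, arXiv:2606.05475.

\bibitem[GLY09]{GLY09} L.~Grafakos, L.~Liu and D.~Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. 104 (2009), 296--310.

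\bibitem[Kum04]{Kum04} T.~Kumagai, \emph{Heat kernel estimates and parabolic Harnack inequalities on graphs and resistance forms}, Publ. Res. Inst. Math. Sci. 40 (2004), 793--818.

\bibitem[ST19]{ST19} A.~Seeger and W.~Trebels, \emph{Embeddings for spaces of Lorentz--Sobolev type}, Math. Ann. 373 (2019); arXiv:1801.10570.

\bibitem[Tri78]{Tri78} H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\bibitem[Vyb08]{Vyb08} J.~Vyb\'\i ral, \emph{A new proof of the Jawerth--Franke embedding}, Rev. Mat. Complut. 21 (2008), 75--82.

\end{thebibliography}
\end{document}
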